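\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Partition regularity of $x+y=\lfloor\alpha(z)\rfloor$]{Partition regularity of equations of the form $x+y=\lfloor\alpha(z)\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Pach and S\'andor proposed the study of monochromatic solutions of $x+y=f(z)$ for functions $f$ other than polynomials. We treat this problem for an arbitrary finite number of colors, when $f=\lfloor\alpha\rfloor$ and $\alpha$ belongs to a Hardy field. Outside one narrow range of growth, which remains open, we show that the equation is partition regular if and only if $\alpha(z)/z\to1$ or $f(z)=2z$ for all large $z$. For example, every finite coloring of $\N$ admits monochromatic solutions of
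\[
x+y=z+\lfloor\sqrt z\rfloor\qquad\text{and of}\qquad x+y=z+\lfloor z/\log z\rfloor .
\]

We also obtain a Rado-type criterion for the equations $a_1x_1+\dots+a_sx_s=\lfloor\gamma(x_1)\rfloor$, and we prove that Schur's theorem survives every monotone perturbation of size $O(z^{1-\varepsilon})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call an equation \emph{partition regular} if, for every finite coloring of $\N=\{1,2,\dots\}$, it has a solution whose entries have the same color and are not all equal. By the theorems of Schur \cite{Sc16} and van der Waerden \cite{vdW27}, the equations $x+y=z$ and $x+y=2z$ are partition regular. Rado \cite{Ra33} proved that an equation $a_1x_1+\dots+a_sx_s=0$ with nonzero integer coefficients has a monochromatic solution in every finite coloring exactly when some nonempty set of its coefficients has sum zero.

The picture changes when the right-hand side of Schur's equation is made nonlinear. Khalfalah and Szemer\'edi \cite{KS06} showed that $x+y=z^2$ can always be solved with distinct $x,y$ of the same color. However, Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{CGS12} found a $16$-coloring in which $z$ never has that color. Green and Lindqvist \cite{GL19} lowered the number of colors to three, and proved that two colors do not suffice. Liu, Pach and S\'andor extended the latter result to general polynomials (see also \cite{KLP24}).

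\begin{theorem}[cf.\ \cite{LPS22}]
Let $p\in\Z[z]$ have degree at least $2$ and positive leading coefficient, and suppose that $p$ takes an even value. Then every $2$-coloring of $\N$ admits infinitely many monochromatic solutions of $x+y=p(z)$.
\end{theorem}

In \cite[Section 5]{LPS22} they propose to study the equation
\begin{equation}\label{eq:general}
x+y=f(z)
\end{equation}
for functions $f$ beyond polynomials, and they give sufficient conditions in the case of two colors. Here we consider this problem for an arbitrary number of colors: \emph{for which $f$ is \eqref{eq:general} partition regular?} Among integer polynomials, only $z+c$ and $2z$ qualify. We will see that among more general smooth functions there is a large family of nonlinear examples. We are not aware of earlier examples of this kind.

We work with \emph{Hardy functions}, that is, real functions whose germs at $+\infty$ lie in a field of germs closed under differentiation. Every function built from real constants, $x$, $\exp$ and $\log$ by arithmetic operations and composition, and defined for large $x$, is a Hardy function. The facts we need are collected in Section~\ref{sec:prelim}. We write $f\prec g$ if $f(x)/g(x)\to0$ as $x\to+\infty$, and we call a Hardy function $\alpha$ \emph{exceptional} if
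\begin{equation}\label{eq:exceptional}
\frac{x}{(\log x)^{c}}\prec|\alpha(x)-x|\prec x\qquad\text{for every }c>0.
\end{equation}
A typical exceptional function is $x+x/\log\log x$. Our first result, proved in Sections~\ref{sec:positive} and~\ref{sec:negative}, answers the question for all other Hardy functions, whatever their rate of growth.

\begin{theorem}\label{thm:schur}
Let $\alpha$ be a Hardy function which tends to $+\infty$ and is not exceptional. Then the following are equivalent:
\begin{enumerate}
\item The equation $x+y=\lfloor\alpha(z)\rfloor$ is partition regular.
\item Either $\alpha(x)/x\to1$, or $\lfloor\alpha(n)\rfloor=2n$ for all large $n\in\N$.
\end{enumerate}
When these conditions hold, $x,y,z$ can be taken pairwise distinct.
\end{theorem}

No finite sum $\sum_i c_ix^{d_i}$ with real $c_i,d_i$ is exceptional, and neither is any algebraic function. For these classes the classification is therefore complete. We have not been able to decide the exceptional case; the obstacle is described in Section~\ref{sec:remarks}.

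Theorem~\ref{thm:schur} shows that the two classical equations respond to perturbation in opposite ways. The equation $x+y=z+\lfloor z^{0.99}\rfloor$ is partition regular, while $x+y=2z+\lfloor\log z\rfloor$ is not. This contrast is an instance of the following version of Rado's criterion.

\begin{theorem}\label{thm:rado}
Let $a_1,\dots,a_s$ be nonzero integers. Let $\gamma$ be a Hardy function such that $|\gamma(x)|\to\infty$ and $\gamma(x)=O(x/(\log x)^c)$ for some $c>0$. Then the equation
\begin{equation}\label{eq:rado}
a_1x_1+\dots+a_sx_s=\lfloor\gamma(x_1)\rfloor
\end{equation}
is partition regular if and only if $\sum_{i\in I}a_i=0$ for some nonempty \emph{proper} subset $I$ of $\{1,\dots,s\}$.
\end{theorem}

\begin{remark}
A slowly growing right-hand side does not behave like a constant one. For $b\ne0$, the coloring by residues modulo $|b|+1$ avoids the equation $x-y+z-w=b$. By Theorem~\ref{thm:rado}, no finite coloring avoids $x-y+z-w=\lfloor\log\log x\rfloor$.
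\end{remark}

When the perturbation saves a power of $z$, no smoothness is needed, and the number of solutions can be bounded from below uniformly. Write $[N]=\{1,\dots,N\}$, and for $g\colon[N]\to\Z$ put
\[
\Var(g):=|g(1)|+\sum_{1\le z<N}|g(z+1)-g(z)|.
\]

\begin{theorem}\label{thm:BV}
For all $k\in\N$ and $\varepsilon>0$ there exist $\delta>0$ and $N_0$ with the following property. If $N\ge N_0$ and $g\colon[N]\to\Z$ satisfies $\Var(g)\le N^{1-\varepsilon}$, then every $k$-coloring of $[N]$ admits at least $\delta N^2$ monochromatic solutions of
\[
x+y=z+g(z).
\]
In particular, this equation is partition regular for every monotone $g\colon\N\to\Z$ with $g(z)=O(z^{1-\varepsilon})$.
\end{theorem}

The case $g=0$ is a theorem of Frankl, Graham and R\"odl \cite{FGR88}.

We now describe the result on which the positive statements rest. The equation $x+y=z+g(z)$ has the obvious solutions $(x,y,z)=(z,g(z),z)$, and a coloring can easily avoid them. But it turns out to be enough that $g(z)$ be a \emph{limit} of integers having the color of $z$, in a suitable compact group. The next theorem produces such limits. Its main hypothesis says, roughly, that each ``digit'' of $u$ is uniformly distributed even when the corresponding digit of $v$ and all the higher digits are known.

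\begin{theorem}\label{thm:recurrence}
Let $X$ be a compact metrizable abelian group, and let $\{0\}=H_0\subseteq H_1\subseteq\dots\subseteq H_L$ be closed subgroups. Let $u$, $v$ and $\chi$ be random variables with values in $X$, in $H_L$ and in a finite set, respectively. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for all $1\le l\le L$ and $h\in H_l$, the pairs $(u+h,\,v+H_{l-1})$ and $(u,\,v+H_{l-1})$ have the same distribution;
\item $\PP(u\in U+H_L)>0$ for every open neighborhood $U$ of $0$.
\end{enumerate}
For each value $i$ of $\chi$, let $D_i\subseteq X$ be the support of the measure $E\mapsto\PP(u\in E,\ \chi=i)$. Then
\[
\PP(v\in D_\chi)>0.
\]
\end{theorem}

In our applications, hypothesis (a) comes from estimates for sums of $e^{2\pi i(\theta z+\theta' g(z))}$ which are uniform in both frequencies.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and records some properties of sublinear Hardy functions. Theorem~\ref{thm:recurrence} is proved in Section~\ref{sec:recurrence}. In Section~\ref{sec:criterion} we use it to turn exponential sum estimates into monochromatic solutions, and we deduce Theorem~\ref{thm:BV}. Section~\ref{sec:positive} contains the estimates for Hardy functions and the positive halves of Theorems~\ref{thm:schur} and~\ref{thm:rado}. The colorings which give the negative halves are constructed in Section~\ref{sec:negative}. Section~\ref{sec:remarks} discusses the hypotheses and the exceptional functions.

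\section{Notation and preliminaries on Hardy fields}\label{sec:prelim}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ denotes the distance from $t$ to $\Z$. The notation $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. Implied constants may depend on the equation under consideration. For a finite measure $\mu$ on a compact abelian group and a character $\theta$, we put $\widehat\mu(\theta)=\int\theta\,d\mu$. Dual groups are written additively, and $\Theta^\perp$ denotes the annihilator of a set $\Theta$ of characters.

Every Hardy function belongs to a Hardy field which contains $\R$ and $x$ and is closed under taking logarithms of positive elements; see \cite{Ro83}. The elements of such a field are eventually monotone, so they have limits in $\R\cup\{\pm\infty\}$. Consequently, if $f$ and $g$ lie in this field and $g\to+\infty$, then $f'/g'$ has a limit, and L'H\^opital's rule gives $\lim f/g=\lim f'/g'$. All statements about Hardy functions below refer to sufficiently large values of the variable.

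Let $\gamma$ be a positive Hardy function with $1\prec\gamma\prec x$. Then $\gamma$ is increasing, while $\gamma'(x)$ and $\gamma(x)/x$ decrease to $0$. Hence the inverse function $\psi=\gamma^{-1}$ has a derivative which increases to $+\infty$. Put
\[
M(x):=x\gamma'(x),\qquad \kappa(x):=-\frac{x\gamma''(x)}{\gamma'(x)}.
\]
Thus $M(x)$ measures how many values $\lfloor\gamma\rfloor$ takes on $[x,2x]$, and $\kappa(x)$ measures the curvature of $\gamma$ there. Note that $M(x)\prec x$.

\begin{lemma}\label{lem:hardy}
Let $\gamma$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M(x)$ has a finite limit, then $\psi(m+1)/\psi(m)$ tends to a limit in $(1,+\infty]$.
\item Suppose that $M(x)\to+\infty$ and $\gamma(x)\ll x/(\log x)^c$, where $c>0$. Then
\[
\frac{M(x)}{x}\ll\frac1{(\log x)^{c}},\qquad \frac1{\log x}\ll\kappa(x)\le2,\qquad M(x)\kappa(x)\to+\infty.
\]
Moreover, $M(y)\asymp M(x)$ and $\kappa(y)\asymp\kappa(x)$ for $x\le y\le2x$.
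\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the identity $(\log\psi)'(m)=1/M(\psi(m))$.

For (ii), concavity gives $\gamma'(x)\le2\gamma(x)/x$, which is the first bound. By L'H\^opital's rule,
\[
\lim\kappa(x)=\lim\frac{-\log\gamma'(x)}{\log x}\le1,\qquad
\lim\kappa(x)\log x=\lim\frac{-\log\gamma'(x)}{\log\log x}\ge c,
\]
where we used $\gamma'(x)\ge1/x$. If $\lim\kappa>0$, then clearly $M\kappa\to+\infty$. If $\lim\kappa=0$, then $M(x)=x^{1-o(1)}$, and the same conclusion follows from $\kappa\gg1/\log x$. Finally, for $f\in\{M,\kappa\}$ the ratio $\log f(x)/\log x$ is bounded. Hence $xf'(x)/f(x)$ is bounded, and the last assertion follows by integration.
\end{proof}

\section{Proof of Theorem~\ref{thm:recurrence}}\label{sec:recurrence}

The proof replaces a color by the set of colors which are still possible after one digit has been forgotten. This device is familiar from the lower bounds for chromatic numbers of shift graphs, due to Erd\H os and Hajnal \cite{EH68}, and from the work of Linial \cite{Li92}.

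\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
We use induction on $L$. If $L=0$, then $v=0$. By (b), the point $0$ lies in the support of the distribution of $u$, which is $\bigcup_iD_i$. So $0\in D_i$ for some $i$. As $D_i$ is nonempty, $\PP(\chi=i)>0$, and we are done.

Now let $L\ge1$. Define the random set
\[
\Sigma:=\bigl\{i:\ \PP(\chi=i\mid u+H_1,\,v)>0\bigr\}.
\]
It is a Borel function of $(u+H_1,v)$, it takes finitely many values, and $\chi\in\Sigma$ almost surely. For each value $\sigma$ of $\Sigma$, let $\nu_\sigma$ be the measure $E\mapsto\PP(u\in E,\ \Sigma=\sigma)$, and let $D'_\sigma$ be its support. Since $\chi\in\Sigma$ almost surely,
\begin{equation}\label{eq:cover}
D'_\sigma\subseteq\bigcup_{i\in\sigma}D_i .
\end{equation}
By (a) with $l=1$, the distribution of $(u,v)$ is invariant under $H_1\times\{0\}$. Therefore $\nu_\sigma$ is $H_1$-invariant, and $D'_\sigma$ is the full preimage of the support of the image of $\nu_\sigma$ in $X/H_1$.

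The random variables $u+H_1$, $v+H_1$ and $\Sigma$ satisfy (a) and (b) in the group $X/H_1$, with the shorter chain $H_1/H_1\subseteq\dots\subseteq H_L/H_1$. The induction hypothesis and the preceding paragraph give $\PP(v\in D'_\Sigma)>0$. By \eqref{eq:cover}, there is an $i$ for which the event
\[
\mathcal E:=\{i\in\Sigma,\ v\in D_i\}
\]
has positive probability. This event is determined by $(u+H_1,v)$, and on it the conditional probability that $\chi=i$ is positive. Hence $\PP(\mathcal E\cap\{\chi=i\})>0$, and so $\PP(v\in D_\chi)>0$.
\end{proof}

\section{From exponential sums to monochromatic solutions}\label{sec:criterion}

In this section we prove a general criterion, Theorem~\ref{thm:criterion}, and derive Theorem~\ref{thm:BV} from it. The passage to a compact group is the usual limiting form of Fourier analysis on $\Z/P\Z$ (compare Szegedy \cite{Sz18}); we give the details.

\begin{theorem}\label{thm:criterion}
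Let $a,b$ be nonzero integers and let $L\in\N$. Suppose that the following data depend on a parameter $n\to\infty$: an integer $N\to\infty$, a function $g\colon[N]\to\Z$, a set $G\subseteq[N]$ on which $g$ is divisible by $b$, and numbers $1=\delta_0\ge\delta_1\ge\dots\ge\delta_L=1/N$. Put
\[
S(\theta,\theta'):=\frac1N\sum_{z\in G}e\Bigl(\theta z+\theta'\,\frac{g(z)}b\Bigr),
\]
and assume that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Var(g)=o(N)$;
\item $\liminf_n|G\cap[1,\varepsilon N]|/N>0$ for every $\varepsilon>0$;
\item for all $1\le l\le L$ and $A,\varepsilon>0$ there is $B>0$ such that, for all large $n$,
\[
|S(\theta,\theta')|\le\varepsilon\quad\text{whenever}\quad\|\theta'\|\le A\delta_{l-1}\ \text{ and }\ \|\theta\|\ge B\delta_l.
\]
\end{enumerate}
Then for every $k$ there is $\delta>0$ such that, for all large $n$, every $k$-coloring of $[N]$ admits at least $\delta N^2$ monochromatic solutions of
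\begin{equation}\label{eq:three}
a(z-x)+by=g(z).
\end{equation}
\end{theorem}

We will need the following form of Steinhaus's theorem.

\begin{lemma}\label{lem:steinhaus}
Let $X$ be a compact metrizable abelian group with Haar probability measure $m$, and let $F_1,F_2\colon X\to[0,1]$ be measurable. There is a null set $Z\subseteq X$ such that, whenever $u_1,u_2\notin Z$ and $F_1(u_1),F_2(u_2)>0$,
\[
\int F_1(u_1+h)F_2(u_2+h)\,dm(h)>0.
\]
\end{lemma}

\begin{proof}
Let $E_j=\{F_j>0\}$, and let $(U_r)$ be a decreasing base of open neighborhoods of $0$. The functions $u\mapsto m((E_j-u)\cap U_r)/m(U_r)$ tend to $1_{E_j}$ in $L^1(m)$. Along a subsequence, for both $j$, they converge outside a null set $Z$. If $u_j\in E_j\setminus Z$ for $j=1,2$, then for some $r$ each of the sets $E_j-u_j$ fills more than half of $U_r$. Their intersection therefore has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
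Suppose that the conclusion fails. After passing to a subsequence, we have colorings $[N]=C_1\cup\dots\cup C_k$ with $o(N^2)$ monochromatic solutions of \eqref{eq:three}.

\smallskip
\emph{Step 1: Reduction modulo a prime.}
Put $w(z)=az-g(z)$, so that \eqref{eq:three} reads $w(z)=ax-by$. Call $z$ \emph{bad} if $w(z')=w(z)$ for some $z'<z$. In that case the variation of $g$ on $[z',z]$ is at least $z-z'$. Take such an interval $(z',z]$ for the largest bad $z$, then one for the largest bad point not exceeding $z'$, and so on. These intervals are disjoint and cover the bad points, so there are at most $\Var(g)=o(N)$ bad points. Removing them from $G$ does not affect (ii) or (iii). We may thus assume that $w$ is injective on $G$.

Let $K=|a|+|b|+1$, and choose a prime $P$ with $KN<P\le2KN$. For large $n$, the map $w$ is injective modulo $P$ on $G$, and every solution of \eqref{eq:three} modulo $P$ with $x,y,z\in[N]$ is a solution in integers. Let $f_i$ and $w_i$ be the indicator functions of $C_i$ and $w(G\cap C_i)$ in $\Z/P\Z$. With $\widehat f(\theta)=P^{-1}\sum_zf(z)e(\theta z/P)$, we have
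\begin{equation}\label{eq:finitecount}
\sum_{\theta\in\Z/P\Z}\widehat{w_i}(\theta)\widehat{f_i}(-a\theta)\widehat{f_i}(b\theta)
=\frac1{P^2}\sum_{x,y}w_i(ax-by)f_i(x)f_i(y)=o(1).
\end{equation}

\smallskip
\emph{Step 2: The limit group.}
Fix a nonprincipal ultrafilter on the values of $n$; from now on, $\lim$ denotes the limit along it. Let $\mathbb F$ be the ultraproduct of the fields $\Z/P\Z$. It is a field of characteristic zero, whose elements are classes of sequences $\theta=(\theta_n)$.

By Parseval's identity, for each $i$ and $\varepsilon>0$ at most $\varepsilon^{-2}$ elements $\theta\in\mathbb F$ satisfy $|\lim\widehat{w_i}(\theta_n)|\ge\varepsilon$. Let $\Theta$ be the $\Q$-linear span of $1$ and of all $\theta$ such that $\lim\widehat{w_i}(\theta_n)\neq0$ for some $i$. This is a countable group. Let $X$ be its compact dual, with Haar probability measure $m$. Multiplication by a nonzero rational number is an automorphism of $X$, and so preserves $m$.

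Limits of positive definite functions are positive definite. Hence, by Bochner's theorem, there are finite positive measures $\mu_i$ on $X$ and $\lambda_i$ on $X\times X$ such that, for $\theta,\theta'\in\Theta$,
\[
\widehat{\mu_i}(\theta)=\lim\widehat{f_i}(\theta_n),\qquad
\widehat{\lambda_i}(\theta,\theta')=\lim\frac1P\sum_{z\in G\cap C_i}e\Bigl(\frac{\theta_nz+\theta'_n\,g(z)/b}{P}\Bigr).
\]
We denote the points of $X\times X$ by $(u,v)$. The image of $\lambda_i$ under $(u,v)\mapsto au-bv$ has Fourier coefficients $\lim\widehat{w_i}(\theta_n)$. Applying Bochner's theorem in the same way to the nonnegative functions $1-f_i$, $f_i-1_{G\cap C_i}$ and $1-w_i$, we obtain measurable functions $F_i,W_i\colon X\to[0,1]$ such that:
\begin{itemize}
\item $\mu_i=F_i\,m$;
\item the image of $\lambda_i$ under $(u,v)\mapsto u$ is at most $\mu_i$;
\item the image of $\lambda_i$ under $(u,v)\mapsto au-bv$ is $W_i\,m$.
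\end{itemize}

We claim that
\begin{equation}\label{eq:limitcount}
\iint W_i(ax-by)F_i(x)F_i(y)\,dm(x)\,dm(y)=0.
\end{equation}
The left-hand side equals $\sum_{\theta\in\Theta}\widehat{W_im}(\theta)\widehat{\mu_i}(-a\theta)\widehat{\mu_i}(b\theta)$. Fix $\varepsilon>0$. The sets $\{\theta\in\Z/P\Z:|\widehat{w_i}(\theta)|\ge\varepsilon\}$ have bounded size, so their ultraproduct is a finite subset $\Lambda$ of $\Theta$. Their contribution to the sum in \eqref{eq:finitecount} tends to the contribution of $\Lambda$ to the sum over $\Theta$. In both sums, the remaining terms contribute at most $\varepsilon$, by the Cauchy--Schwarz inequality and Parseval's identity. Letting $\varepsilon\to0$ proves \eqref{eq:limitcount}.

\smallskip
\emph{Step 3: The point $v$ avoids the support of $\mu_i$.}
The function
\[
R_i(y):=\int W_i(ax-by)F_i(x)\,dm(x)
\]
is continuous and nonnegative. By \eqref{eq:limitcount}, it vanishes on $\operatorname{supp}\mu_i$. On the other hand, let $W_i'(x)=W_i(ax)$. For any $(u,v)$, setting $u'=u-(b/a)v$, we have
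\[
R_i(v)=\int W_i'(u'+h)F_i(u+h)\,dm(h).
\]
Under $\lambda_i$, the distribution of $u$ is at most $F_i\,m$, and that of $u'$ is $W_i'\,m$. Lemma~\ref{lem:steinhaus} therefore shows that $R_i(v)>0$ for $\lambda_i$-almost every $(u,v)$. Consequently,
\begin{equation}\label{eq:avoid}
v\notin\operatorname{supp}\mu_i\qquad\text{for $\lambda_i$-almost every }(u,v).
\end{equation}

\smallskip
\emph{Step 4: Application of Theorem~\ref{thm:recurrence}.}
Let $\lambda=\sum_i\lambda_i$; this measure is nonzero by (ii). Choose $(u,v,\chi)$ at random so that $\PP((u,v)\in E,\ \chi=i)=\lambda_i(E)/\lambda(X\times X)$. For $0\le l\le L$, define
\[
\Theta_l:=\bigl\{\theta\in\Theta:\ \lim\|\theta_n/P\|/\delta_l<\infty\bigr\},\qquad H_l:=\Theta_l^\perp .
\]
The $\Theta_l$ form a decreasing chain of subgroups with $\Theta_0=\Theta$, and $\Theta_L=\Z\cdot1$ because $P\asymp N$. Thus $\{0\}=H_0\subseteq\dots\subseteq H_L$, and the character $1$ identifies $X/H_L$ with $\R/\Z$.

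By (i) we have $\max|g|=o(P)$. Hence $\widehat\lambda(0,1)=\widehat\lambda(0,0)$, which means that $v\in H_L$ almost surely.

By (iii) we have $\widehat\lambda(\theta,\theta')=0$ whenever $\theta'\in\Theta_{l-1}$ and $\theta\notin\Theta_l$. The dual group of $X\times(X/H_{l-1})$ is $\Theta\times\Theta_{l-1}$. So translation by $H_l\times\{0\}$ changes no Fourier coefficient of the distribution of $(u,v+H_{l-1})$. This is hypothesis (a).

Finally, the image of $\lambda$ under $(u,v)\mapsto u+H_L\in\R/\Z$ is the weak limit of the measures which put mass $1/P$ at each point $z/P$, $z\in G$. By (ii), it gives positive mass to every closed arc $[0,\varepsilon]$. This is hypothesis (b).

Theorem~\ref{thm:recurrence} now gives $\PP(v\in D_\chi)>0$. Since $D_i\subseteq\operatorname{supp}\mu_i$ for every $i$, this contradicts \eqref{eq:avoid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV} from Theorem~\ref{thm:criterion}]
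If the first assertion fails, there is a sequence of integers $N\to\infty$, functions $g$ with $\Var(g)\le N^{1-\varepsilon}$, and $k$-colorings with $o(N^2)$ monochromatic solutions. Take $a=-1$, $b=1$, $G=[N]$, $L=\lceil1/\varepsilon\rceil$ and $\delta_l=N^{-l/L}$. Conditions (i) and (ii) are clear. If $\|\theta'\|\le A\delta_{l-1}$ and $\|\theta\|\ge B\delta_l$, summation by parts gives
\[
|S(\theta,\theta')|\ll\frac{1+\|\theta'\|\Var(g)}{N\|\theta\|}
\le\frac{1+A\delta_{l-1}N^{1-1/L}}{BN\delta_l}\le\frac{1+A}{B}.
\]
So (iii) holds, and Theorem~\ref{thm:criterion} gives a contradiction. The second assertion follows, since at most $N$ solutions in $[N]$ are constant.
\end{proof}

\section{Proof of the positive halves of Theorems~\ref{thm:schur} and~\ref{thm:rado}}\label{sec:positive}

The main step is the following result on equations in three variables.

\begin{theorem}\label{thm:three}
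Let $a,b$ be nonzero integers, let $\gamma$ be as in Theorem~\ref{thm:rado}, and let $k\in\N$. There are $\delta>0$ and arbitrarily large $N$ such that every $k$-coloring of $[N]$ admits at least $\delta N^2$ monochromatic solutions of $a(z-x)+by=\lfloor\gamma(z)\rfloor$.
\end{theorem}

In Sections~\ref{ss:sums} and~\ref{ss:three} we use the following normalization. If $\gamma\to-\infty$, we multiply the equation by $-1$ and replace $\gamma$ by $1-\gamma$. We may then assume that $\gamma\to+\infty$, and that the right-hand side is $g(z)$, where $g$ is a nondecreasing integer-valued function of a real variable satisfying
\[
g(x)=m\qquad\text{for }\psi(m)<x<\psi(m+1)\text{ and all large }m\in\N.
\]
The values of $g$ at bounded arguments affect only $O(N)$ solutions, so they may be chosen freely.

\subsection{Some exponential sum estimates}\label{ss:sums}

For $|\theta|\le1/2$ and $\varphi\in\R$, put
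\[
T_Y(\theta,\varphi):=\frac1Y\sum_{Y<z\le2Y}e\bigl(\theta z+\varphi g(z)\bigr).
\]

\begin{lemma}\label{lem:sums}
Suppose that $M(x)\to+\infty$, and write $M=M(Y)$ and $\kappa=\kappa(Y)$. As $Y\to\infty$, we have, uniformly in $\theta$ and $\varphi$,
\begin{align}
T_Y(\theta,\varphi)&\ll\frac{1+\|\varphi\|M}{Y|\theta|},\label{eq:Ta}\\
T_Y(\theta,\varphi)&\ll\frac{1+Y|\theta|}{M\|\varphi\|}+\frac MY+|\theta|,\label{eq:Tb}\\
T_Y(\theta,\varphi)&\ll(\kappa Y|\theta|)^{-1/2}+o(1).\label{eq:Tc}
\end{align}
(A bound is void when its denominator vanishes.)
\end{lemma}

\begin{proof}
The variation of $g$ on $[Y,2Y]$ is $O(M)$, so \eqref{eq:Ta} follows by summation by parts.

The function $e(\theta x+\varphi g(x))$ has variation $O(M+Y|\theta|)$ on $[Y,2Y]$. We replace the sum by an integral and substitute $x=\psi(m+t)$, with $m\in\N$ and $0<t<1$. This gives
\begin{equation}\label{eq:integral}
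T_Y(\theta,\varphi)=\frac1Y\int_0^1\sum_m\psi'(m+t)\,e\bigl(\theta\psi(m+t)+\varphi m\bigr)\,dt+O\Bigl(\frac MY+|\theta|\Bigr),
\end{equation}
where $m$ runs over the $O(M)$ consecutive integers with $Y<\psi(m+t)\le2Y$. In this range $\psi'$ is monotone, and Lemma~\ref{lem:hardy} gives
\[
\psi'\asymp\frac YM,\qquad \psi''=\frac{|\gamma''|}{(\gamma')^3}\circ\psi\asymp\frac{\kappa Y}{M^2}.
\]
The function $m\mapsto\psi'(m+t)e(\theta\psi(m+t))$ therefore has supremum and variation $O((Y/M)(1+Y|\theta|))$. Summing it by parts against $e(\varphi m)$ proves \eqref{eq:Tb}.

For \eqref{eq:Tc}, put $Q=\min(M,Y/M)^{1/2}$, so that $Q\to\infty$. If $Y|\theta|\ge QM$, then \eqref{eq:Ta} gives $T_Y\ll1/Q$. Suppose that $0<Y|\theta|<QM$. We use van der Corput's second derivative test \cite[Theorem 2.2]{GK91}: if $|f''|\asymp\eta$ on an interval of length at most $\ell$, where $\ell\ge1$, then the sum of $e(f(m))$ over that interval is $O(\ell\eta^{1/2}+\eta^{-1/2})$. Applying it in \eqref{eq:integral} with $\eta=\kappa Y|\theta|/M^2$, and removing the weight $\psi'$ by partial summation, we get
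\[
T_Y(\theta,\varphi)\ll\frac{(\kappa Y|\theta|)^{1/2}}{M}+(\kappa Y|\theta|)^{-1/2}+\frac MY+|\theta|.
\]
The first term is $O(M^{-1/4})$, and $|\theta|\le(M/Y)^{1/2}$. This proves \eqref{eq:Tc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}\label{ss:three}

We verify the hypotheses of Theorem~\ref{thm:criterion} with $G=\{z\in[N]:b\mid g(z)\}$. Condition (i) holds because $g$ is monotone and $g(N)=o(N)$. For the other two conditions, there are two cases.

\smallskip
\emph{Case 1: $M(x)$ has a finite limit.} Take $L=1$ and $N=\lfloor\psi(|b|n+1)\rfloor$. Let $\xi\in(1,+\infty]$ be the limit in Lemma~\ref{lem:hardy}(i). For each fixed integer $j\ge0$ and all large $n$, the set $G$ contains every integer $z$ with
\[
\psi\bigl(|b|(n-j)\bigr)<z<\psi\bigl(|b|(n-j)+1\bigr).
\]
If $\xi=+\infty$, the choice $j=0$ shows that $|G|=N-o(N)$. If $\xi<+\infty$, the two endpoints are asymptotic to $\xi^{-|b|j-1}N$ and $\xi^{-|b|j}N$. In both situations (ii) follows.

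On $[\varepsilon N/2,N]$ the function $g$ takes $O_\varepsilon(1)$ values, each of them on an interval. Hence $|S(\theta,\theta')|\le\varepsilon/2+O_\varepsilon(1/(N\|\theta\|))$ for all $\theta'$, and (iii) follows.

\smallskip
\emph{Case 2: $M(x)\to+\infty$.} Take $N=n$ and $L=1+\lceil1/c\rceil$, where $c$ is as in Theorem~\ref{thm:rado}, and set
\[
\delta_l:=\frac1N\Bigl(\frac2{\kappa(N)}\Bigr)^{(L-l)/(L-1)}\qquad(1\le l\le L).
\]
By Lemma~\ref{lem:hardy}(ii), we have $1\ge\delta_1\ge\dots\ge\delta_L=1/N$ for large $N$, and
\begin{equation}\label{eq:ratio}
\frac{\delta_{l-1}}{\delta_l}\cdot\frac{M(N)}N\ll(\log N)^{\frac1{L-1}-c}\ll1\qquad(2\le l\le L).
\end{equation}
For $|\theta|,|\theta'|\le1/2$ and $2Y\le N$, orthogonality gives
\begin{equation}\label{eq:orth}
\frac1Y\sum_{z\in G\cap(Y,2Y]}e\Bigl(\theta z+\theta'\frac{g(z)}b\Bigr)=\frac1{|b|}\sum_{r=0}^{|b|-1}T_Y(\theta,\varphi_r),\qquad\varphi_r:=\frac{\theta'+r}{b}.
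\end{equation}
Note that $\|\varphi_0\|\le|\theta'|$, and that $\|\varphi_r\|\ge1/(2|b|)$ for $r\ne0$. Taking $\theta=\theta'=0$ and using \eqref{eq:Tb}, we see that $G$ has density $1/|b|+o(1)$ in $(Y,2Y]$. This proves (ii).

To prove (iii), fix $A,\varepsilon>0$, and choose $J$ with $2^{-J}\le\varepsilon/2$. By \eqref{eq:orth}, it is enough to show that $|T_Y(\theta,\varphi_r)|\le\varepsilon/2$ for all $r$ and all $Y=2^{-j}N$ with $1\le j\le J$. For these $Y$ we have $M(Y)\asymp M(N)$ and $\kappa(Y)\asymp\kappa(N)$; here and below the implied constants may depend on $J$.

By \eqref{eq:Tc}, there is $B_1$ such that the required bound holds for large $N$ whenever $|\theta|\ge B_1\delta_1$, whatever the value of $\theta'$. This settles $l=1$. For $l\ge2$, it remains to consider
\[
|\theta'|\le A\delta_{l-1},\qquad B\delta_l\le|\theta|<B_1\delta_1.
\]
If $r\neq0$, then \eqref{eq:Tb} gives $T_Y(\theta,\varphi_r)=o(1)$, because $Y|\theta|\ll B_1/\kappa(N)$ and $M(N)\kappa(N)\to\infty$. If $r=0$, then \eqref{eq:Ta} and \eqref{eq:ratio} give
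\[
T_Y(\theta,\varphi_0)\ll\frac{1+A\delta_{l-1}M(N)}{BN\delta_l}\ll\frac{1+A}B,
\]
which is small enough when $B$ is large. This proves (iii), and completes the proof of Theorem~\ref{thm:three}.\qed

\subsection{Deduction of the two theorems}

Recall that a set $E\subseteq\N$ has \emph{positive upper Banach density} if it occupies at least a fixed positive proportion of some arbitrarily long intervals. The first case of the next proof follows Bergelson's density approach to Schur's theorem \cite{Be86}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:rado}]
Write $g=\lfloor\gamma\rfloor$, and fix a finite coloring of $\N$.

\smallskip
\emph{Case 1: some nonempty set $I$ with $1\notin I$ satisfies $\sum_{i\in I}a_i=0$.} Let $C_1,\dots,C_r$ be the color classes of positive upper Banach density. Let $D$ be the set of $d\in\Z$ such that $C_j\cap(C_j-d)$ is infinite for every $j\le r$. Then $D=-D$ and $0\in D$.

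We claim that $D_q:=\{t\in\Z:qt\in D\}$ has bounded gaps for every $q\neq0$. For each $j$, among sufficiently many distinct translates of $C_j$, two have infinite intersection. By Ramsey's theorem, every sufficiently large finite set of integers therefore has a nonzero difference in $D_q$. So a maximal set $F$ with no nonzero difference in $D_q$ is finite, and it satisfies $F+D_q=\Z$. This proves the claim.

Fix $i_0\in I$, and put $a=a_{i_0}$ and $b=\sum_{i\notin I}a_i$. Consider the set
\[
E:=\{y\in\N:\ g(y)-by\in aD\}.
\]
For every integer $m$ which has the sign of $\gamma$ and is large in absolute value, $g$ equals $m$ on an interval of integers $J_m$, and $|J_m|\to\infty$. If $b=0$, then $E$ contains $J_m$ whenever $m\in aD$. If $b\ne0$ and $b\mid m$, then $E$ contains $J_m\cap(m/b-aD_b)$. In either case $E$ has positive upper Banach density, so it contains an element $y$ of some $C_j$ with $j\le r$.

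Write $g(y)-by=ad$ with $d\in D$, and choose $x>y$ such that $x,x+d\in C_j$. Set $x_{i_0}=x+d$, set $x_i=x$ for the other $i\in I$, and set $x_i=y$ for $i\notin I$. This is a nonconstant monochromatic solution of \eqref{eq:rado}.

\smallskip
\emph{Case 2: every nonempty set of indices with zero sum contains $1$.} Let $I$ be a proper such set. Its complement is nonempty and does not contain $1$, so $b:=\sum_{i\notin I}a_i\ne0$. Set $x_1=z$, set $x_i=x$ for the other $i\in I$, and set $x_i=y$ for $i\notin I$. Then \eqref{eq:rado} becomes $a_1(z-x)+by=g(z)$. By Theorem~\ref{thm:three}, this equation has nonconstant monochromatic solutions.
\end{proof}

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)} in Theorem~\ref{thm:schur}]
If $\lfloor\alpha(n)\rfloor=2n$ for large $n$, we apply van der Waerden's theorem. Suppose that $\alpha(x)/x\to1$, and let $\gamma(x)=\alpha(x)-x$. The equation becomes $x+y=z+\lfloor\gamma(z)\rfloor$.

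If $\gamma$ is bounded, then $\lfloor\gamma\rfloor$ is eventually constant, and Theorem~\ref{thm:BV} applies. Otherwise $|\gamma|\to\infty$. Since $\alpha$ is not exceptional, $\gamma(x)=O(x/(\log x)^c)$ for some $c>0$, and Theorem~\ref{thm:three} applies. In both cases there are $\gg N^2$ monochromatic solutions in $[N]$ for arbitrarily large $N$. Only $O(N)$ of them have two equal entries.
\end{proof}

\section{Equations which are not partition regular}\label{sec:negative}

We first use a standard coloring by order of magnitude. Given $\eta>0$, let $I_m=[(1+\eta)^m,(1+\eta)^{m+1})$.

\begin{lemma}\label{lem:arch}
Let $a_1,\dots,a_s$ be nonzero real numbers, and let $\rho\colon\N\to[0,\infty)$ satisfy $\rho(n)=o(n)$. There exist $\eta\in(0,1/4)$ and a finite coloring of $\N$ with the following property. Suppose that $(x_1,\dots,x_s)$ is monochromatic and nonconstant, that $|\sum_ia_ix_i|\le\rho(x_1)$, and that $\max_ix_i\in I_m$. Then
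\[
\sum_{i:\,x_i\in I_m}a_i=0.
\]
\end{lemma}

\begin{proof}
Let $A=\sum_i|a_i|$, and let $\sigma$ be the least nonzero value of $|\sum_{i\in I}a_i|$ over all sets $I$. Choose $\eta<\min(1/4,\sigma/(2A))$, then $q\in\N$ with $(1+\eta)^{1-q}\le\eta$, and $n_0$ such that $\rho(n)\le\sigma n/2$ for $n\ge n_0$. Give each integer below $n_0$ a color of its own. Color the remaining integers in $I_m$ by the residue of $m$ modulo $q$.

Take a tuple as in the statement; its entries are at least $n_0$. Let $Y=\max_ix_i$ and $I=\{i:x_i\in I_m\}$. Then $|x_i-Y|\le\eta Y$ for $i\in I$, and $x_i\le\eta Y$ for $i\notin I$. Hence
\[
\Bigl|\sum_{i\in I}a_i\Bigr|\,Y\le\eta AY+\rho(x_1)<\sigma Y,
\]
and the sum must vanish.
\end{proof}

The next proof applies Straus's coloring for inhomogeneous equations \cite{St75} separately on each interval $I_m$. It uses only that $1\prec|\gamma|\prec x$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:rado}]
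Suppose that no nonempty proper set of coefficients has sum zero. Start with the coloring from Lemma~\ref{lem:arch}, for $\rho=|\gamma|+1$. If $\sum_ia_i\ne0$, it has no nonconstant monochromatic solution. So assume that $\sum_ia_i=0$. Then every such solution has all its entries in a single interval $I_m$.

Put $\Gamma_m=\gamma((1+\eta)^m)$. Since $|\gamma(x)|$ increases and $|\gamma(x)|/x$ decreases, we have $1\le\gamma(x)/\Gamma_m\le1+\eta$ on $I_m$. Hence, for large $m$,
\begin{equation}\label{eq:third}
\frac13\le\frac{\lfloor\gamma(x)\rfloor}{2\Gamma_m}\le\frac23\qquad(x\in I_m).
\end{equation}
Give individual colors to the finitely many integers in the other intervals. Next, divide $\R/\Z$ into finitely many arcs of length less than $1/(3\sum_i|a_i|)$. Refine the color of each $x\in I_m$ by recording the arc which contains $x/(2\Gamma_m)$. A nonconstant monochromatic solution would now satisfy
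\[
\Bigl\|\frac{\lfloor\gamma(x_1)\rfloor}{2\Gamma_m}\Bigr\|=\Bigl\|\sum_ia_i\,\frac{x_i-x_1}{2\Gamma_m}\Bigr\|<\frac13,
\]
contrary to \eqref{eq:third}.
\end{proof}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)} in Theorem~\ref{thm:schur}]
Suppose that (2) fails, and let $\xi=\lim\alpha(x)/x\in[0,+\infty]\setminus\{1\}$. We consider four cases.

If $0<\xi<+\infty$ and $\xi\neq2$, then every solution satisfies $x+y-\xi z=o(z)$. No nonempty set of the coefficients $1,1,-\xi$ has sum zero, so Lemma~\ref{lem:arch} gives the required coloring.

If $\xi=2$, the equation is $x+y-2z=\lfloor\gamma(z)\rfloor$, with $\gamma(x)=\alpha(x)-2x$. When $|\gamma|\to\infty$, the preceding proof applies. Otherwise $\lfloor\gamma\rfloor$ is eventually equal to a constant $d$, and $d\neq0$ because (2) fails. We then color the large integers by their residues modulo $|d|+1$, and the others individually.

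If $\xi=+\infty$, choose $t_0\ge1$ such that $\alpha$ is strictly increasing and $\alpha(t)\ge9t$ for $t\ge t_0$. Put $t_{j+1}=\alpha(t_j)/3$, so that $t_{j+1}\ge3t_j$. Color $[t_j,t_{j+1})$ by $j$ modulo $3$, and the integers below $t_0$ individually. A solution with $z\in[t_j,t_{j+1})$ satisfies
\[
t_{j+1}\le\alpha(z)/3\le\max(x,y)<\alpha(z)<3t_{j+2}\le t_{j+3}.
\]
So $\max(x,y)$ and $z$ have different colors.

If $\xi=0$, choose $t_0\geq1$ such that $\alpha$ is strictly increasing and $\alpha(t)\le t/3$ for $t\ge t_0$. Define $t_{j+1}$ by $\alpha(t_{j+1})=t_j$, so that again $t_{j+1}\ge3t_j$, and color as before. A solution with $z\ge t_0$ and $\max(x,y)\in[t_j,t_{j+1})$ satisfies $t_j\le\alpha(z)<3t_{j+1}\le t_{j+2}$. Hence $z\in[t_{j+1},t_{j+3})$, and the colors differ again.
\end{proof}

\section{Some counterexamples and remarks}\label{sec:remarks}

We first note that the bound on $\Var(g)$ in Theorem~\ref{thm:BV} cannot be replaced by a bound on $|g|$. Let $g(z)=1$ for even $z$ and $g(z)=0$ for odd $z$. Then $z+g(z)$ is always odd, so the coloring by parity avoids $x+y=z+g(z)$.

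The rounding in our equations is also essential. Fox and Kleitman \cite{FK06} proved that a homogeneous linear equation in three variables which violates Rado's condition can be avoided with $24$ colors. This applies to $x+y=z+z/q$ for every integer $q\ge2$. On the other hand, fix $k$ and $L$. For all large $q$, Theorem~\ref{thm:BV} gives $\gg q^{2L}$ monochromatic solutions of $x+y=z+\lfloor z/q\rfloor$ in every $k$-coloring of $[q^L]$.

We conclude with the exceptional functions \eqref{eq:exceptional}. For these, $M(N)/N=(\log N)^{-o(1)}$, and \eqref{eq:ratio} can be arranged only by letting $L$ grow with $N$. The following example shows that Theorem~\ref{thm:recurrence} does not extend to infinite chains of subgroups.

\begin{lemma}
Let $X=(\Z/2\Z)^{\N}$, and let $H_l$ be the subgroup of sequences supported on $[l]$. There are random variables $u,v\in X$ and $\chi$, where $u$ is Haar distributed and $\chi$ takes four values, such that hypothesis \textup{(a)} of Theorem~\ref{thm:recurrence} holds for every $l\in\N$, but $\PP(v\in D_\chi)=0$.
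\end{lemma}

\begin{proof}
Let $v=(u_2,u_3,\dots)$. The coset $v+H_{l-1}$ depends only on the coordinates $u_j$ with $j>l$, so (a) holds. For a nonconstant sequence $u$, let $j(u)$ be the least $j$ with $u_j\ne u_{j+1}$, and put $\chi=\chi(u)=(u_1,\ j(u)\bmod2)$.

Almost surely, $u$ and $v$ are both nonconstant. If $j(u)=1$, then $v_1\neq u_1$, and if $j(u)>1$, then $j(v)=j(u)-1$. Thus $\chi(v)\neq\chi(u)$. Since $\chi$ is locally constant at $v$, it follows that $v\notin D_{\chi(u)}$.
\end{proof}

A further idea therefore seems to be needed in this range. In particular, we do not know whether $x+y=z+\lfloor z/\log\log z\rfloor$ is partition regular.

\end{document}
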